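\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{question}{Question}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\om}{\omega}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\vn}{\varnothing}
\newcommand{\restrict}{\mathbin{\upharpoonright}}
\newcommand{\subrc}{\leq_{\mathrm{rc}}}
\DeclareMathOperator{\Clop}{Clop}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Embeddings and the strong Freese-Nation property]
{On embeddings into algebras with the strong Freese-Nation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
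\begin{abstract}
We construct a boolean algebra of size $\aleph_2$ with the Freese-Nation property (FN) that embeds into no algebra with the strong Freese-Nation property (SFN). There is such an example at every level of Milovich's hierarchy between the FN and projectivity, in each case of the least possible size. We also answer Milovich's question of whether local finiteness of projections characterizes the SFN. It does not; what it characterizes is having the SFN in a ccc forcing extension.
\end{abstract}

\maketitle

\section{Between the Freese-Nation property and projectivity}

\begin{definition}
Let $A$ be a boolean algebra.
\begin{itemize}
\item $A$ has the \emph{FN} if one can assign a finite set $f(x)\subseteq A$ to each $x\in A$ so that $f(x)\cap f(y)$ meets the interval $[x,y]$ whenever $x\leq y$.
\item Subalgebras $E,F\leq A$ \emph{commute} if $E\cap F$ meets $[x,y]$ whenever $x\in E$, $y\in F$, and $x\leq y$. Taking complements shows that this relation is symmetric.
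\item A family of finite subalgebras is \emph{cofinal} if each finite subset of $A$ is contained in one of its members.
\item $A$ has the \emph{SFN} if, in some cofinal family of finite subalgebras, every two members commute.
\item For $E\leq A$ and $x\in A$, the least element of $E$ above $x$, if there is one, is denoted by $\pi^E(x)$. If it exists for all $x\in A$, then $E$ is \emph{relatively complete}, in symbols $E\subrc A$.
\end{itemize}
\end{definition}

The FN comes from Freese and Nation's work on projective lattices~\cite{fn}. The SFN is due to Heindorf and Shapiro~\cite{hs}. They proved that projective algebras, that is, retracts of free algebras, have the SFN, and that the SFN implies the FN. We will use the following descriptions of the FN. Throughout, $\mu$ is a regular uncountable cardinal, and $N\prec H(\mu)$ means that $(N,\in)$ is an elementary substructure of $(H(\mu),\in)$.

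\begin{theorem}[Fuchino, Heindorf, Shapiro; see \cite{hs} and {\cite[Theorem 1.1]{msfn}}]\label{fuchino}
For a boolean algebra $A\in H(\mu)$, the following are equivalent.
\begin{enumerate}
\item $A$ has the FN.
\item $A$ has a club of countable relatively complete subalgebras.
\item $A\cap N\subrc A$ whenever $A\in N\prec H(\mu)$ and $N$ is countable.
\item $A\cap N\subrc A$ whenever $A\in N\prec H(\mu)$.
\end{enumerate}
\end{theorem}

Strengthening (2) gives a hierarchy, studied by Milovich in~\cite{mteam}, that starts at the FN and converges to projectivity.

\begin{definition}
For $1\leq d<\om$, call $A$ \emph{$d$-additive} if it has a club $\mc{E}$ of countable subalgebras such that $E_1\cup\cdots\cup E_d$ generates a relatively complete subalgebra of $A$ for all $E_1,\ldots,E_d\in\mc{E}$, not necessarily distinct.
\end{definition}

\begin{theorem}[Milovich {\cite[Theorem 2.10]{mteam}}]\label{team}
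A boolean algebra $A$ is projective if and only if it is $d$-additive for every $d\in[1,\om)$ with $\aleph_d\leq\card{A}$.
\end{theorem}

Heindorf and Shapiro asked whether the FN implies the SFN, and Milovich~\cite{msfn} built a counterexample of size $\aleph_2$. (See~\cite{kkt} for a recent account.) His method was to attach to an algebra $A$ with the FN, and to a long $\om_1$-approximation sequence $M$, an expansion $A[M]$ of $A$ by projections onto elementary substructures; we recall the definitions in Section~\ref{secchar}. The SFN makes $A[M]$ locally finite, and in his example local finiteness fails.

That result does not say whether the failure of the SFN can always be repaired by enlarging the algebra, or whether it can occur above the first level of the hierarchy. Our main theorem settles both points.

\begin{theorem}\label{mainthm}
For every $d\in[1,\om)$, there is a $d$-additive boolean algebra of size $\aleph_{d+1}$ that does not embed into any boolean algebra with the SFN, although each of its subalgebras of size at most $\aleph_d$ is contained in a projective subalgebra.

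In particular, some boolean algebra of size $\aleph_2$ has the FN and does not embed into any boolean algebra with the SFN.
\end{theorem}

The embeddings here are arbitrary injective homomorphisms, into algebras of any size. By Theorem~\ref{team}, the size $\aleph_{d+1}$ cannot be lowered, and no single algebra works for all $d$. For $d=1$ we also give a second example, the clopen algebra of the space of all $(\om\cup\{\infty\})$-valued pseudometrics on $\om_2$.

Question 3.1 of~\cite{msfn} asks whether the FN together with local finiteness of $A[M]$ implies the SFN. Our second theorem answers this. As usual, $\mathfrak{d}$ is the cofinality of $\om^\om$ under the pointwise order.

\begin{theorem}\label{secondthm}\
\begin{enumerate}
\item Suppose that $A$ is an infinite boolean algebra with the FN and that $(M_\alpha)_{\alpha<\card{A}}$ is a long $\om_1$-approximation sequence with $A\in M_0$. Then $A[M]$ is locally finite if and only if some ccc poset forces $A$ to have the SFN. Under $\mathrm{MA}_{\card{A}}$, this holds if and only if $A$ has the SFN.
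\item In ZFC, there is an algebra $A$ of size $\min\{\mathfrak{d}^+,2^{\aleph_1}\}$ that has the FN and lacks the SFN, although $A[M]$ is locally finite for every $M$ as above.
\end{enumerate}
\end{theorem}

Sections \ref{secmfn}--\ref{seccoord} contain the tools, the proof of Theorem~\ref{secondthm}(1), and the pseudometric example. Theorem~\ref{mainthm} is proved in Section~\ref{secmain}, and Theorem~\ref{secondthm}(2) in Section~\ref{secsecond}.

\section{Elementary substructures and a mixed Freese-Nation property}\label{secmfn}

The first lemma is essentially contained in \cite[Section 3]{msfn}.

\begin{lemma}\label{commproj}
Let $E,F\leq A$.
\begin{enumerate}
\item If $E\subrc A$, then $E$ and $F$ commute if and only if $\pi^E[F]\subseteq F$.
\item If $F$ is finite and commutes with $E$, then $\pi^E(x)$ exists and lies in $F$ for every $x\in F$.
\item If $E$ is a union of subalgebras that commute with $F$, then $E$ commutes with $F$.
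\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $x\in F$. The only element of $E$ in $[x,\pi^E(x)]$ is $\pi^E(x)$, and this element lies in $[x,y]$ whenever $x\leq y\in E$. For (2), commutation shows that $\pi^{E\cap F}(x)$ is below every element of $E$ above $x$. Part (3) is immediate.
\end{proof}

\begin{definition}
An \emph{MFN pair} for $A$ is a pair $(\mc{E},\mc{F})$ such that
\begin{itemize}
\item $\mc{E}$ is a family of countable (possibly finite) subalgebras with union $A$,
\item $\mc{F}$ is a cofinal family of finite subalgebras of $A$, and
\item every member of $\mc{E}$ commutes with every member of $\mc{F}$.
\end{itemize}
If there is such a pair, then $A$ has the \emph{mixed Freese-Nation property (MFN)}.
\end{definition}

If $\mc{C}$ witnesses the SFN, then $(\mc{C},\mc{C})$ is an MFN pair. In any MFN pair we can thin out $\mc{E}$ so that $\card{\mc{E}}\leq\card{A}$. Therefore, if $A$ has the MFN and $A\in N\prec H(\mu)$, then some MFN pair for $A$ belongs to $N$.

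\begin{lemma}\label{mfnmodel}
If $(\mc{E},\mc{F})$ is an MFN pair for $A$ and $A,\mc{E}\in N\prec H(\mu)$, then $A\cap N\subrc A$ and every $F\in\mc{F}$ is closed under $\pi^{A\cap N}$. Hence, the MFN implies the FN.
\end{lemma}
\begin{proof}
Countable elements of $N$ are subsets of $N$, so $A\cap N=\bigcup(\mc{E}\cap N)$ by elementarity. Now apply parts (3) and (2) of Lemma~\ref{commproj}, and then Theorem~\ref{fuchino}.
\end{proof}

If $A\leq B$ and $a\in A$, then $\pi^{B\cap N}(a)$ can be strictly below $\pi^{A\cap N}(a)$. So, a finite subalgebra of $B$ closed under the projections of $B$ need not meet $A$ in a set closed under the projections of $A$. The key to Theorem~\ref{mainthm} is that local finiteness does descend to $A$ if we give up complements.

\begin{lemma}\label{hereditary}
Suppose that $A\leq B$, that $A$ has the FN, and that $(\mc{E},\mc{F})$ is an MFN pair for $B$. Then every finite $s\subseteq A$ is contained in a finite subset of $A$ that is closed under $\wedge$ and under all maps $\pi^{A\cap N}$ with $A,B,\mc{E}\in N\prec H(\mu)$.
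\end{lemma}
\begin{proof}
Say that $b\in B$ \emph{represents} $a\in A$ if $b\leq a$ and, for every nonzero $a'\in A$ with $a'\leq a$, some nonzero element of $A$ is below $a'\wedge b$.

Every element of $A$ represents itself. No $b$ represents two different elements: if $b$ represents $a_0$ and $a_1$, then $a_0\wedge-a_1\wedge b=0$, so $a_0\wedge-a_1=0$, and symmetrically $a_1\wedge-a_0=0$. If $b_i$ represents $a_i$ for $i<2$, then two applications of the definition show that $b_0\wedge b_1$ represents $a_0\wedge a_1$.

Next, suppose that $b$ represents $a$, and let $N$ be as in the statement. The elements $a^*=\pi^{A\cap N}(a)$ and $b^*=\pi^{B\cap N}(b)$ exist by Theorem~\ref{fuchino} and Lemma~\ref{mfnmodel}. We show that $b^*$ represents $a^*$. Since $b\leq a^*\in B\cap N$, we have $b^*\leq a^*$. Suppose that $a'\in A$, that $0<a'\leq a^*$, and that no nonzero element of $A$ is below $a'\wedge b^*$. Because $A,B,a^*,b^*\in N$, we may take $a'\in N$. Then $a'\wedge a\neq0$, since otherwise $a^*\wedge-a'$ would contradict the minimality of $a^*$. As $b$ represents $a$, some nonzero element of $A$ is below $a'\wedge a\wedge b\leq a'\wedge b^*$, a contradiction.

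Finally, choose $F\in\mc{F}$ containing $s$. By the above and Lemma~\ref{mfnmodel}, the set of elements of $A$ represented by members of $F$ is as required.
\end{proof}

\section{Retrospective and forcing characterizations of the MFN}\label{secchar}

We recall some notions from~\cite{msfn}. A \emph{long $\om_1$-approximation sequence} is a sequence $(M_\alpha)_{\alpha<\eta}$ of countable elementary substructures of $H(\mu)$ such that $(M_\beta)_{\beta<\alpha}\in M_\alpha$ for all $\alpha$. Each ordinal $\alpha$ has a canonical partition, definable from $\alpha$, into finitely many intervals $I_i(\alpha)$, $i<\daleth(\alpha)$. Put $M_{\alpha,i}=\bigcup_{\beta\in I_i(\alpha)}M_\beta$. Thus, $M_{\alpha,i}\in M_\alpha$ and $\bigcup_iM_{\alpha,i}=\bigcup_{\beta<\alpha}M_\beta$. The \emph{rank} $\rho(x)$ is the least $\alpha$ with $x\in M_\alpha$.

Suppose that $A\in M_0$ and $\eta=\card{A}$. By \cite[Lemmas 2.3, 2.6, 2.8, and 2.11]{msfn},
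\begin{itemize}
\item every element of $A$ has a rank;
\item $M_0\subseteq M_\alpha$ and $M_0\subseteq M_{\alpha,i}\prec H(\mu)$;
\item if $x\in M_\alpha$, then $M_{\rho(x)}\subseteq M_\alpha$.
\end{itemize}
If $A$ has the FN, then, for $x\in A$ and $i<\daleth(\rho(x))$, let $\pi^i_+(x)$ be the least element of $A\cap M_{\rho(x),i}$ above $x$, and $\pi^i_-(x)$ the greatest one below $x$. Both belong to $M_{\rho(x)}$ and have rank less than $\rho(x)$. The expansion of $A$ by the partial functions $\pi^i_\pm$ is denoted by $A[M]$. It is \emph{locally finite} if the finite subalgebras of $A$ closed under these functions form a cofinal family.

The next theorem includes Theorem~\ref{secondthm}(1).

\begin{theorem}\label{mfnchar}
Let $A$ be an infinite boolean algebra with the FN, and let $M$ be as above. The following are equivalent.
\begin{enumerate}
\item $A$ has the MFN.
\item $A[M]$ is locally finite.
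\item Some ccc poset forces $A$ to have the SFN.
\end{enumerate}
Under $\mathrm{MA}_{\card{A}}$, they hold if and only if $A$ has the SFN.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Take an MFN pair $(\mc{E},\mc{F})\in M_0$. By Lemma~\ref{mfnmodel}, each $F\in\mc{F}$ is closed under every $\pi^{A\cap M_{\alpha,i}}$. Being closed under complements too, $F$ is closed under every $\pi^i_\pm$.

(2)$\Rightarrow$(1). It is enough to show that a finite subalgebra $F$ closed under the $\pi^i_\pm$ commutes with each $E=A\cap M_\alpha$. Given $x\in F$ and $y\in E$ with $x\leq y$, we find an element of $[x,y]\cap E\cap F$ by induction on $\max\{\rho(x),\rho(y)\}$, as in \cite[Lemma 3.6]{msfn}. If $\rho(x)=\rho(y)$, then $x\in M_{\rho(y)}\subseteq M_\alpha$, so $x$ itself will do. If $\rho(x)<\rho(y)$, then $x\in M_{\rho(y),i}$ for some $i$, and the inductive hypothesis applies to $x\leq\pi^i_-(y)\in E$. If $\rho(y)<\rho(x)$, then $y\in M_{\rho(x),i}$ for some $i$, and it applies to $\pi^i_+(x)\leq y$.

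(3)$\Rightarrow$(1). Suppose that a ccc poset forces $\dot{\mc{C}}$ to witness the SFN of $A$. Let $\mc{F}$ consist of the finite subalgebras that some condition forces into $\dot{\mc{C}}$; this family is cofinal. For each $x\in A$, choose a maximal antichain of conditions, each of which forces a specified finite subalgebra containing $x$ into $\dot{\mc{C}}$. The union $e(x)$ of these subalgebras is countable. Let $\mc{E}$ consist of the countable $E\leq A$ with $e(x)\subseteq E$ for all $x\in E$. Then $\bigcup\mc{E}=A$, and each $E\in\mc{E}$ is forced to be a union of members of $\dot{\mc{C}}$. Hence, any $E\in\mc{E}$ and $F\in\mc{F}$ commute in some generic extension. Commutation is absolute, so $(\mc{E},\mc{F})$ is an MFN pair.

(1)$\Rightarrow$(3). Let $(\mc{E},\mc{F})$ be an MFN pair. Let $\mathbb{P}$ be the set of finite pairwise commuting subsets of $\mc{F}$, ordered by reverse inclusion. For each finite $s\subseteq A$, the conditions having a member that contains $s$ are dense, because to any condition $p$ we may add an $F\in\mc{F}$ containing $s\cup\bigcup p$. The union of a filter meeting these $\card{A}$ dense sets witnesses the SFN. So, both (3) and the assertion about $\mathrm{MA}_{\card{A}}$ will follow once we show that $\mathbb{P}$ is ccc.

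Given conditions $(p_\nu)_{\nu<\om_1}$, take a countable $N\prec H(\theta)$, with $\theta$ large and regular, that contains this sequence, $A$, and $\mc{E}$. Let $E=A\cap N$, fix $\nu\in\om_1\setminus N$, and put $q=\{G\cap E:G\in p_\nu\}$. Then $q\in N$. If $F,G\in p_\nu$, then $F$ commutes with both $G$ and $E$, so $\pi^F$ maps $G\cap E$ into itself. Thus, every member of $p_\nu$ commutes with every member of $q$. By elementarity, the same is true of $p_{\nu'}$ for some $\nu'\in\om_1\cap N$.

Now let $F\in p_{\nu'}$ and $x\in G\in p_\nu$. We have $F\subseteq E$ and $\pi^E(x)\in G\cap E$, so
\[\pi^F(x)=\pi^F(\pi^E(x))\in G\cap E.\]
Hence, $F$ commutes with $G$, and $p_\nu\cup p_{\nu'}$ is a condition.
\end{proof}

For an earlier use of Martin's axiom in a similar spirit, to obtain lower finite lattices of size $\aleph_2$, see Wehrung~\cite{wehrung}.

\section{Coordinates and projections}\label{seccoord}

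Write $\infty$ for the top point of the compact space $\om+1$. All our examples are clopen algebras of closed subspaces of powers of this space.

\begin{definition}
Given a nonempty closed $X\subseteq(\om+1)^I$, its clopen algebra $A=\Clop(X)$, and $W\subseteq I$,
\begin{itemize}
\item let $A_W$ be the subalgebra generated by the sets $\{x\in X:x(i)=n\}$ with $i\in W$ and $n<\om$;
\item for $c\in A$, let $c^W=\{y\in X:\exists x\in c\ \ x\restrict W=y\restrict W\}$.
\end{itemize}
\end{definition}

The members of $A_W$ are exactly the preimages in $X$ of the clopen subsets of $(\om+1)^W$. In particular, $A=A_I$. Also, $A_V\cup A_W$ generates $A_{V\cup W}$, and $A\cap N=A_{I\cap N}$ whenever $X,I,A\in N\prec H(\mu)$.

\begin{lemma}\label{saturate}
$\pi^{A_W}(c)$ exists if and only if $c^W$ is open, and then $\pi^{A_W}(c)=c^W$.
\end{lemma}
\begin{proof}
The image of $c$ in $(\om+1)^W$ is closed, so $c^W$ is the intersection of the members of $A_W$ that contain $c$. By compactness, this downward directed family has a least member if and only if its intersection is open.
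\end{proof}

We can now give the pseudometric example. It is not used later, but it shows the method in a simple setting.

\begin{proposition}\label{metric}
Let $\kappa\geq\aleph_2$, and let $X\subseteq(\om+1)^{\kappa\times\kappa}$ be the space of all pseudometrics on $\kappa$ with values in $\om\cup\{\infty\}$. Then $A=\Clop(X)$ has the FN and does not embed into any algebra with the MFN.
\end{proposition}
\begin{proof}
We start with a gluing construction. Let $x$ and $y$ be such pseudometrics on subsets $u$ and $S$ of $\kappa$, respectively, with $y\leq x$ on $(u\cap S)^2$. Join the points of $u$ by edges with lengths given by $x$, and the points of $S$ by edges with lengths given by $y$. Let $z\in X$ be the shortest-path distance. Clearly, $z\leq x$ on $u^2$. In a path between points of $S$, a maximal run of $x$-edges has its ends in $u\cap S$ and can be replaced by a $y$-edge that is no longer. Hence, $z$ extends $y$. If moreover $\min(x,n)=\min(y,n)$ on $(u\cap S)^2$, then $\min(z,n)=\min(x,n)$ on $u^2$. Indeed, in a path of length less than $n$ between points of $u$, each maximal run of $y$-edges can then be replaced by an $x$-edge that is no longer.

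Let $S\subseteq\kappa$ and $x\in c\in A$. Choose a finite $u\subseteq\kappa$ and an $n<\om$, greater than all finite values of $x$ on $u^2$, such that $c$ contains every $z\in X$ with $\min(z,n)=\min(x,n)$ on $u^2$. By gluing, $c^{S\times S}$ contains every $y\in X$ with $\min(y,n)=\min(x,n)$ on $(u\cap S)^2$. It follows that $c^{S\times S}$ is open. By Lemma~\ref{saturate} and Theorem~\ref{fuchino}, $A$ has the FN.

Suppose that $A\leq B$ and that $(\mc{E},\mc{F})$ is an MFN pair for $B$. For $\mu$ large, we choose $N_0,N_1\prec H(\mu)$, both containing $\kappa,X,A,B,\mc{E}$. Let $N_1\supseteq\om_1$ have size $\aleph_1$, let $\alpha_0\in\kappa\setminus N_1$, let $N_0\ni\alpha_0$ be countable, and let $\alpha_1\in\om_1\setminus N_0$. Thus, $\alpha_i\in N_i\setminus N_{1-i}$. Put
\[h=\{x\in X:x(\alpha_0,\alpha_1)\leq1\},\qquad c_{i,n}=\{x\in X:x(0,\alpha_i)\leq n\}.\]
Then $\pi^{A\cap N_i}(h\wedge c_{1-i,n})=c_{i,n+1}$. One inclusion is the triangle inequality. For the other, restrict any $y\in c_{i,n+1}$ to $\kappa\cap N_i$, and glue it to the pseudometric that places $0,\alpha_{1-i},\alpha_i$ at the points $0,n,n+1$ of a line. So, meets and these two projections generate the infinitely many sets $c_{i,n}$ from $h,c_{0,0},c_{1,0}$. This contradicts Lemma~\ref{hereditary}.
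\end{proof}

\section{Proof of main theorem}\label{secmain}

Fix $d\in[1,\om)$. The idea of making several projections push each other along sequences of generators comes from \cite[Section 5]{msfn}. There, each step passes through a complement, which we must avoid in order to use Lemma~\ref{hereditary}. We index the generators by tuples of ladders with one ladder truncated, a device from Shelah's construction of $\aleph_n$-free abelian groups~\cite{shelah}.

For each $\delta<\om_{d+1}$ of cofinality $\om$, fix an increasing cofinal map $\ell_\delta\colon\om\to\delta$. Let
\[\Sigma=\prod_{i\leq d}\{\delta<\om_{i+1}:\cf(\delta)=\om\}.\]
For $\sigma\in\Sigma$, $i\leq d$, and $n<\om$, define
\[v(\sigma,i,n)=\bigl(i,\ (\sigma(j))_{j\neq i},\ \ell_{\sigma(i)}\restrict n\bigr).\]
Let $L_i(\sigma)=\{v(\sigma,i,n):n<\om\}$, let $L(\sigma)=\bigcup_{i\leq d}L_i(\sigma)$, and let $Z=\bigcup_{\sigma\in\Sigma}L(\sigma)$. For fixed $\sigma$, the map $(i,n)\mapsto v(\sigma,i,n)$ is injective. Since distinct ladders share only finitely many initial segments,
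\begin{equation}\label{ad}
L(\sigma)\cap L(\tau)\text{ is finite whenever }\sigma\neq\tau.
\end{equation}

Let $I$ be the disjoint union of $Z$ and $\Sigma$. Let $X$ consist of the functions $x$ on $I$ that map $Z$ into $\{0,1\}$, map $\Sigma$ into $\{0,\ldots,d,\infty\}$, and obey the following rule for all $\sigma\in\Sigma$, $i\leq d$, and $n<\om$.
\begin{quote}
$R(\sigma,i,n)$: if $x(\sigma)=i$ and $x(v(\sigma,j,n))=1$ for all $j\neq i$, then $x(v(\sigma,i,n+1))=1$.
\end{quote}
Setting $x(\sigma)=\infty$ turns off all rules for $\sigma$. The set $X$ is closed in $(\om+1)^I$, and our algebra is $\Omega=\Clop(X)$. A function that vanishes on $Z$ obeys all the rules, whatever its values on $\Sigma$. Therefore, $\card{\Omega}=\card{I}=\aleph_{d+1}$.

Call $W\subseteq I$ \emph{good} if
\begin{itemize}
\item for each $\sigma\in\Sigma\cap W$, we have $L(\sigma)\subseteq W$, and
\item for each $\sigma\in\Sigma\setminus W$, there is $j\leq d$ with $L_j(\sigma)\cap W=\vn$.
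\end{itemize}

\begin{claim}\label{goodrc}
If $W$ is good, then $\Omega_W\subrc\Omega$.
\end{claim}
\begin{proof}
Let $x\in c\in\Omega$, and choose a finite $u\subseteq I$ with $c\in\Omega_u$. By Lemma~\ref{saturate}, it is enough to find a finite $u'\subseteq I$ such that every $y\in X$ agreeing with $x$ on $u'\cap W$ belongs to $c^W$.

Let $s=(u\cap\Sigma)\setminus W$. For each $\sigma\in s$, choose $j_\sigma$ with $L_{j_\sigma}(\sigma)\cap W=\vn$. By \eqref{ad}, there is $m<\om$ such that, for each $\sigma\in s$, the tail
\[T_\sigma=\{v(\sigma,j_\sigma,n):n\geq m\}\]
is disjoint from $u$ and from $L(\tau)$ for all $\tau\in s\setminus\{\sigma\}$. Put
\[u'=u\cup\{v(\sigma,i,n):\sigma\in s,\ i\leq d,\ n\leq m\}.\]
Given $y\in X$ agreeing with $x$ on $u'\cap W$, define $z$ as follows.
\begin{itemize}
\item On $W$, let $z$ agree with $y$.
\item On $\Sigma\setminus(W\cup s)$, let $z$ be $\infty$.
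\item On $T_\sigma$, for $\sigma\in s$, let $z$ be $1$ if $x(\sigma)=j_\sigma$, and $0$ otherwise.
\item Elsewhere, let $z$ agree with $x$.
\end{itemize}
Then $z$ agrees with $x$ on $u'\setminus\bigcup_{\sigma\in s}T_\sigma$, which includes $u$.

We check that $z$ obeys each rule $R(\sigma,i,n)$. If $\sigma\in W$, then the rule involves only coordinates in $W$, and $y$ obeys it. If $z(\sigma)\neq i$, then the rule is vacuous. So, assume that $\sigma\in s$ and $z(\sigma)=x(\sigma)=i$. If $n\geq m$, then the values of $z$ on $T_\sigma$ make the conclusion true when $i=j_\sigma$, and make the hypothesis false when $i\neq j_\sigma$. The conclusion is also true if $n=m-1$ and $i=j_\sigma$. In all remaining cases, the coordinates involved lie in $u'$ and outside all the tails, so $z$ obeys the rule because $x$ does.

Thus, $z\in X$. Hence $z\in c$, and $y\in c^W$.
\end{proof}

For the rest of this section, $\mu$ is sufficiently large, and a \emph{model} is an elementary substructure of $H(\mu)$ containing $\Sigma$, $v$, $I$, $X$, and $\Omega$.

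\begin{claim}\label{modelsgood}
If $N_1,\ldots,N_d$ are models, not necessarily distinct, then the set $W=I\cap(N_1\cup\cdots\cup N_d)$ is good.
\end{claim}
\begin{proof}
If $\sigma\in\Sigma\cap N_k$, then $L(\sigma)\subseteq N_k$. If $\sigma\in\Sigma\setminus W$, then for each $k$ there is $i_k\leq d$ with $\sigma(i_k)\notin N_k$. Choose $j\in\{0,\ldots,d\}\setminus\{i_1,\ldots,i_d\}$. Each $\sigma(i_k)$ is definable from any element of $L_j(\sigma)$. Hence, $L_j(\sigma)$ misses every $N_k$.
\end{proof}

The traces on $\Omega$ of countable models include a club $\mc{D}$. By the two claims, $\mc{D}$ witnesses that $\Omega$ is $d$-additive. In particular, $\Omega$ has the FN.

\begin{claim}\label{small}
Every $C\subseteq\Omega$ of size at most $\aleph_d$ is contained in a projective subalgebra of $\Omega$.
\end{claim}
\begin{proof}
Take a model $N$ of size $\aleph_d$ with $C\subseteq N$ and $\mc{D}\in N$. Every countable subset of $\Omega\cap N$ is covered by the union of a countable chain in $\mc{D}\cap N$. So, the members of $\mc{D}$ included in $N$ form a club in $\Omega\cap N$, and this club shows that $\Omega\cap N$ is $d$-additive. By Theorem~\ref{team}, $\Omega\cap N$ is projective.
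\end{proof}

It remains to exclude embeddings. We will show that $\Omega$ does not even embed into an algebra with the MFN. Suppose, towards a contradiction, that $\Omega\leq B$ and that $(\mc{E},\mc{F})$ is an MFN pair for $B$, and take $\mu$ large enough for these objects too.

Much as in \cite[Lemma 2.7]{mteam}, choose models $N_d,N_{d-1},\ldots,N_0$, in this order, such that
\begin{itemize}
\item $\card{N_i}=\aleph_i$ and $\om_i\subseteq N_i$,
\item $\delta_i=N_i\cap\om_{i+1}$ is an ordinal of cofinality $\om$, and
\item $B,\mc{E},\delta_{i+1},\ldots,\delta_d\in N_i$.
\end{itemize}
To obtain $N_i$, take the union of an increasing sequence $(N_{i,k})_{k<\om}$ of models of size $\aleph_i$, each including $\om_i$ and containing the listed parameters, with $\sup(N_{i,k}\cap\om_{i+1})+1\subseteq N_{i,k+1}$.

Let $\sigma=(\delta_0,\ldots,\delta_d)\in\Sigma$ and $W_i=I\cap N_i$. For $j<i$, we have $\delta_j<\om_i\subseteq N_i$. Therefore, $\delta_j\in N_i$ if and only if $j\neq i$. Also, every finite initial segment of $\ell_{\delta_i}$ belongs to $N_i$. It follows that
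\begin{equation}\label{position}
\sigma\notin W_i,\qquad L_i(\sigma)\subseteq W_i,\qquad L_j(\sigma)\cap W_i=\vn\text{ for }j\neq i.
\end{equation}
For $i\leq d$ and $n<\om$, let
\[h_i=\{x\in X:x(\sigma)=i\},\qquad c_{i,n}=\{x\in X:x(v(\sigma,i,n))=1\}.\]

\begin{claim}\label{shift}
For all $i\leq d$ and $n<\om$,
\[\pi^{\Omega\cap N_i}\Bigl(h_i\wedge\bigwedge_{j\neq i}c_{j,n}\Bigr)=c_{i,n+1}.\]
\end{claim}
\begin{proof}
Let $c=h_i\wedge\bigwedge_{j\neq i}c_{j,n}$. By $R(\sigma,i,n)$ and \eqref{position}, we have $c\leq c_{i,n+1}\in\Omega_{W_i}$. It remains to show that $c_{i,n+1}\subseteq c^{W_i}$.

Given $y\in c_{i,n+1}$, let $x$ agree with $y$ on $W_i$. By \eqref{position}, we may set $x(\sigma)=i$ and $x(v(\sigma,j,n))=1$ for all $j\neq i$. Let $x$ be $0$ on the rest of $Z\setminus W_i$, and $\infty$ on the rest of $\Sigma\setminus W_i$. The rules for $\tau\in\Sigma\cap W_i$ hold because $L(\tau)\subseteq W_i$. Among all other rules, only $R(\sigma,i,n)$ has a true hypothesis, and its conclusion holds because $y\in c_{i,n+1}$. Thus, $x\in c$ and $y\in c^{W_i}$.
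\end{proof}

By Claim~\ref{shift} and induction on $n$, the closure of the finite set $\{h_i,c_{i,0}:i\leq d\}$ under $\wedge$ and the maps $\pi^{\Omega\cap N_i}$ contains every $c_{i,n}$. These elements are distinct, because a point of $X$ that is $\infty$ on $\Sigma$ can have arbitrary values in $\{0,1\}$ on $Z$. This contradicts Lemma~\ref{hereditary} and completes the proof of Theorem~\ref{mainthm}.

\section{Local finiteness without the SFN}\label{secsecond}

By Lemma~\ref{mfnmodel} and Theorem~\ref{mfnchar}, Theorem~\ref{secondthm}(2) follows from the next result.

\begin{theorem}\label{theta}
For each $\lambda\in\{\mathfrak{d}^+,2^{\aleph_1}\}$, there is a boolean algebra of size $\lambda$ with the MFN but without the SFN.
\end{theorem}

The two cardinals enter only through the following lemma.

\begin{lemma}\label{guess}
For $\lambda$ as above, there are disjoint sets $P,Q$ with $\card{P\cup Q}=\lambda$, and functions $g_{\xi,\eta}\in\om^\om$ for $(\xi,\eta)\in P\times Q$, with the following property. Given functions $k_\xi\in\om^\om$ for $\xi\in P$, a sufficiently large $\mu$, and $p\in H(\mu)$, there are $N_0,N_1\prec H(\mu)$ containing $p$, and there are $\xi\in(P\cap N_0)\setminus N_1$ and $\eta\in(Q\cap N_1)\setminus N_0$, such that $k_\xi\leq g_{\xi,\eta}$ pointwise.
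\end{lemma}
\begin{proof}
All substructures below are chosen to contain $p$.

For $\mathfrak{d}^+$, let $D\subseteq\om^\om$ be cofinal of size $\mathfrak{d}$. Put $P=\mathfrak{d}^+$, $Q=D\times\om_1$, and $g_{\xi,(g,\nu)}=g$. Some $g\in D$ is above $k_\xi$ for at least $\aleph_2$ many $\xi$. Choose $N_1\supseteq\om_1\cup\{g\}$ of size $\aleph_1$, then such a $\xi$ outside $N_1$, then a countable $N_0\ni\xi$. Let $\eta=(g,\nu)$ with $\nu\in\om_1\setminus N_0$.

For $2^{\aleph_1}$, put $P=\om_1$, $Q=(\om^\om)^{\om_1}\times\om_2$, and $g_{\xi,(k,\nu)}=k(\xi)$. Choose $N_0\supseteq\om_1$ of size $\aleph_1$, and let $\eta=((k_\xi)_{\xi<\om_1},\nu)$ with $\nu\in\om_2\setminus N_0$. Then choose a countable $N_1\ni\eta$ and any $\xi\in\om_1\setminus N_1$.
\end{proof}

We now prove Theorem~\ref{theta}. Let $T=\om\times\om$, and define $q_{\xi,\eta}\colon T\to T$ by
\[q_{\xi,\eta}(n,m)=(n,\max\{m,g_{\xi,\eta}(n)\}).\]
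Let $I$ consist of distinct symbols $a_{\xi,t}$, $b_{\eta,t}$, and $h_{\xi,\eta}$, for $\xi\in P$, $\eta\in Q$, and $t\in T$, coded as tagged tuples of their subscripts. Declare the following sets \emph{forbidden}:
\[\{a_{\xi,s},a_{\xi,t}\}\ \text{ with }s\neq t,\qquad\text{and}\qquad\{h_{\xi,\eta},\,a_{\xi,t},\,b_{\eta,q_{\xi,\eta}(t)}\}.\]
Let $X$ be the set of subsets of $I$ that have no forbidden subset, viewed as a closed subspace of $2^I$. Let $\Theta=\Clop(X)$. Since $X$ contains all singletons, $\card{\Theta}=\lambda$.

For $S\subseteq P\cup Q$, let $I(S)$ be the set of symbols all of whose subscripts from $P\cup Q$ lie in $S$. Call $V,W\subseteq I$ \emph{unentangled} if each forbidden subset of $V\cup W$ is included in $V$ or in $W$. In that case, if $x,y\in X$ agree on $V\cap W$, then $(x\cap V)\cup(y\cap W)$ is a point of $X$ that agrees with $x$ on $V$ and with $y$ on $W$. Any two sets of the form $I(S)$ are unentangled, because $I(S)$ includes a forbidden pair once it meets it, and includes a forbidden triple once it contains its $h$-symbol.

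\begin{claim}\label{thetamfn}
$\Theta$ has the MFN.
\end{claim}
\begin{proof}
Consider a finite $U\subseteq P\cup Q$ and $k,l<\om$ such that $g_{\xi,\eta}(n)<l$ whenever $\xi\in P\cap U$, $\eta\in Q\cap U$, and $n<k$. For such $\xi$ and $\eta$,
\begin{equation}\label{box}
t\in k\times l\iff q_{\xi,\eta}(t)\in k\times l.
\end{equation}
Let $J$ be the finite set of symbols in $I(U)$ whose subscript from $T$, if any, lies in $k\times l$. The algebras $\Theta_J$ so obtained form a cofinal family $\mc{F}$. Let $\mc{E}$ consist of the $\Theta_{I(S)}$ with $S$ countable.

We check that $J$ and $W=I(S)$ are unentangled. A forbidden pair in $J\cup W$ that is not included in $W$ misses $W$, so it is included in $J$. If a forbidden triple in $J\cup W$ is not included in $W$, then its $h$-symbol and at least one other of its symbols lie outside $W$, and hence in $J$. By \eqref{box}, the third symbol is in $J$ too.

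Consequently, $c^W=c^{J\cap W}$ for every $c\in\Theta_J$. This set belongs to $\Theta_{J\cap W}$, since $J\cap W$ is finite, and it lies between $c$ and any element of $\Theta_W$ above $c$. Hence, $\Theta_J$ commutes with $\Theta_W$, and $(\mc{E},\mc{F})$ is an MFN pair.
\end{proof}

For $w\in I$, write $[w]=\{x\in X:w\in x\}$. Suppose, towards a contradiction, that $\mc{C}$ witnesses the SFN of $\Theta$. For all $\xi\in P$ and $n<\om$, choose
\begin{itemize}
\item $F_{\xi,n}\in\mc{C}$ with $[a_{\xi,(n,0)}]\in F_{\xi,n}$,
\item a finite $u_{\xi,n}\subseteq I$ with $F_{\xi,n}\subseteq\Theta_{u_{\xi,n}}$, and
\item $f_\xi(n)>n$ such that all subscripts from $T$ that occur in $u_{\xi,n}$ belong to $f_\xi(n)\times f_\xi(n)$.
\end{itemize}
Apply Lemma~\ref{guess} to $k_\xi=f_\xi\circ f_\xi$, with $p$ listing $P,Q,I,X,\Theta,\mc{C}$, and the family $(F_{\xi,n})_{\xi,n}$. Fix the resulting $N_0,N_1,\xi,\eta$, and drop $\xi$ and $\eta$ from the notation, writing $a_t,b_t,h,g,q,F_n,u_n,f$. Thus, $g\geq f\circ f$.

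Let $W_i=I\cap N_i=I((P\cup Q)\cap N_i)$ and $K=W_0\cap W_1$. Then
\[a_t\in W_0\setminus W_1,\qquad b_t\in W_1\setminus W_0,\qquad h\notin W_0\cup W_1.\]
Let $\pi_i$ be the projection onto $\Theta\cap N_i=\Theta_{W_i}$. By Lemma~\ref{mfnmodel}, every member of $\mc{C}$ is closed under $\pi_0$ and $\pi_1$. Since $F_n\in N_0$, we have $F_n\subseteq\Theta_{W_0}$.

For $x\in X$, let $\val(x)$ be the unique $t$ with $a_t\in x$, or $\infty$ if there is none. For $c\in\Theta$ and $r\subseteq K$, let
\[c(r)=\{\val(x):x\in c\text{ and }x\cap K=r\}.\]

\begin{claim}\label{far}
Let $c\in F_n$ and $r\subseteq K$.
\begin{enumerate}
\item If $\infty\notin c(r)$, then $c(r)\subseteq f(n)\times f(n)$.
\item If $\infty\in c(\vn)$, then $T\setminus(f(n)\times f(n))\subseteq c(\vn)$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $t\in T\setminus(f(n)\times f(n))$, so that $a_t\notin u_n$. If $x$ witnesses $t\in c(r)$, then $x\setminus\{a_t\}$ witnesses $\infty\in c(r)$. This proves (1).

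For (2), let $x$ witness $\infty\in c(\vn)$, and put $x'=(x\cap u_n)\cup\{a_t\}$. For each $\eta'\in Q$, the pair $q_{\xi,\eta'}(t)$ is coordinatewise at least $t$, so it does not occur as a subscript in $u_n$. Also, $x$ contains no $a_s$. Hence, $x'\in X$, and $x'$ witnesses $t\in c(\vn)$.
\end{proof}

For $c\in\Theta_{W_0}$, define
\[c'=-\pi_1([h]\wedge c),\qquad\Phi(c)=\pi_0(c')\wedge-\pi_0([h]\wedge c').\]

\begin{claim}\label{phi}
Let $c\in\Theta_{W_0}$, $x\in X$, and $r=x\cap K$. Then $x\in\Phi(c)$ if and only if $\infty\notin c(r)$ and $\val(x)\in q^{-1}[q[c(r)]]$.
\end{claim}
\begin{proof}
Suppose that $y_0,y_1\in X$ agree on $K$. Since $W_0$ and $W_1$ are unentangled, some $z\in X$ agrees with $y_0$ on $W_0$ and with $y_1$ on $W_1$. Considering $(y_0\cap W_0)\cup(y_1\cap W_1)\cup\{h\}$, we see that such a $z$ can be found in $[h]$ if and only if
\begin{equation}\label{link}
\val(y_0)=\infty\quad\text{or}\quad b_{q(\val(y_0))}\notin y_1.
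\end{equation}
By Lemma~\ref{saturate}, it follows that
\[c'=\{y\in X:\infty\notin c(y\cap K)\text{ and }b_{q(t)}\in y\text{ for all }t\in c(y\cap K)\}.\]

If $\infty\in c(r)$, then no point of $c'$ has trace $r$ on $K$, so $x\notin\pi_0(c')$. Suppose instead that $\infty\notin c(r)$, and let $y=r\cup\{b_{q(t)}:t\in c(r)\}$. Since $K$ contains no symbol with subscript $\eta$, we have $y\in X$. Thus, $y$ is the $\subseteq$-least point of $c'$ with trace $r$ on $K$. As $c'\in\Theta_{W_1}$, the first paragraph shows that $x\in\pi_0(c')$, and that $x\in\pi_0([h]\wedge c')$ if and only if \eqref{link} holds for $(y_0,y_1)=(x,y)$. Finally, \eqref{link} fails for this pair exactly when $\val(x)\in q^{-1}[q[c(r)]]$.
\end{proof}

Choose $G\in\mc{C}$ containing $[h]$ and $[a_{(0,0)}]$. Then $\Phi$ maps $G\cap\Theta_{W_0}$ into $G$. We show that $G$ is infinite by alternating $\Phi$ with interpolation between $G$ and the algebras $F_n$. Let $n_0=0$ and $n_{k+1}=f(n_k)$.

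\begin{claim}\label{climb}
For each $k<\om$, there is $c_k\in G\cap F_{n_k}$ such that $(n_k,0)\in c_k(\vn)$ and $\infty\notin c_k(\vn)$.
\end{claim}
\begin{proof}
Let $c_0=[a_{(0,0)}]$. Given $c_k$, let $e=\Phi(c_k)\in G$. The map $q$ preserves first coordinates. So, by Claims \ref{far}(1) and \ref{phi}, every $x\in e$ has $\val(x)\in n_{k+1}\times\om$. Thus, $[a_{(n_{k+1},0)}]\leq-e$. Since $F_{n_{k+1}}$ commutes with $G$, there is $c_{k+1}\in G\cap F_{n_{k+1}}$ with
\[[a_{(n_{k+1},0)}]\leq c_{k+1}\leq-e.\]
The point $\{a_{(n_{k+1},0)}\}$ shows that $(n_{k+1},0)\in c_{k+1}(\vn)$.

Let $t=(n_k,g(n_k))$. Then $q(t)=q(n_k,0)$. By Claim~\ref{phi}, $e$ contains every $x\in X$ with $x\cap K=\vn$ and $\val(x)=t$. Hence, $t\notin c_{k+1}(\vn)$. On the other hand, $g(n_k)\geq f(f(n_k))=f(n_{k+1})$. So, Claim~\ref{far}(2) gives $\infty\notin c_{k+1}(\vn)$.
\end{proof}

By Claim~\ref{far}(1), we have $(n_k,0)\in c_k(\vn)\subseteq n_{k+1}\times n_{k+1}$ for all $k$. Therefore, the $c_k$ are distinct elements of the finite algebra $G$. This contradiction proves Theorem~\ref{theta}, and with it Theorem~\ref{secondthm}.

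\begin{corollary}
Under Martin's axiom, the least size of an algebra with the MFN but not the SFN is exactly $\max\{\aleph_2,2^{\aleph_0}\}$. In particular, for algebras of size $\aleph_2$, the answer to \cite[Question 3.1]{msfn} is independent of ZFC, provided ZFC is consistent.
\end{corollary}
\begin{proof}
An algebra with the MFN has the SFN if its size is at most $\aleph_1$, by Theorem~\ref{team}, or less than $2^{\aleph_0}$, by Theorem~\ref{mfnchar}. Under CH, we have $\mathfrak{d}^+=\aleph_2$. Under $\mathrm{MA}+\neg\mathrm{CH}$, we have $2^{\aleph_1}=2^{\aleph_0}$. In both cases, Theorem~\ref{theta} supplies an example of the stated size. So, at size $\aleph_2$, the answer is negative under CH and positive under $\mathrm{MA}+2^{\aleph_0}>\aleph_2$.
\end{proof}

The algebras of Theorem~\ref{mainthm} do not embed into free algebras. We have not decided whether the FN and the SFN can also be separated among those that do.

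\begin{question}
If a subalgebra of a free boolean algebra has the FN, must it have the SFN?
\end{question}

\end{document}
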